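\documentclass{article}
\usepackage[left=3.1cm,right=3.1cm,bottom=4cm]{geometry}
\usepackage{parskip,amssymb,amsmath,amsthm,bm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathrm M}
\newcommand\BV{\mathrm{BV}}
\newcommand\dd{\mathop{}\!\mathrm d}
\newcommand\x{{\bm x}}
\newcommand\z{{\bm z}}
\newcommand\w{{\bm w}}
\newcommand\e{{\bm e}}
\DeclareMathOperator\var{Var}

\title{On the dimension dependence of the variation of maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $C_{d,\varphi}$ be the best constant in the inequality $\var(\M_\varphi f)\le C\var(f)$ for all $f\in\BV(\R^d)$, where $\M_\varphi$ is the maximal operator of convolution type with kernel $\varphi$. We prove that $C_{d,\varphi}\sim\log d$ for the Poisson kernel. More generally, we find the order of $C_{d,\varphi}$ for every mixture of Poisson kernels whose scales lie within a power of $d$ of each other, and show that the characteristic function of a ball is extremal up to a constant factor. In particular, there are explicit radial decreasing kernels for which the endpoint variation bound holds with a constant independent of the dimension. For the Gauss kernel we obtain $\sqrt d\lesssim C_{d,\varphi}\lesssim\sqrt d\log d$.
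\end{abstract}

\section{Introduction}

By a \emph{kernel} we mean a non-negative, radial decreasing function $\varphi$ on $\R^d$ with integral $1$. Writing $\varphi_t(\x)=t^{-d}\varphi(\x/t)$, we associate with it the maximal operator
\[
\M_\varphi f(\x):=\sup_{t>0}\big(|f|*\varphi_t\big)(\x).
\]
The kernel $\chi_{B_1}/|B_1|$ gives the centered Hardy-Littlewood maximal operator $\M$, which dominates every $\M_\varphi$ pointwise. For $p>1$, an argument of Kinnunen \cite{Ki} and a theorem of Stein \cite{St} give $\|\nabla\M_\varphi f\|_p\le C_p\|\nabla f\|_p$, with $C_p$ independent of $d$ and $\varphi$. We are concerned with the endpoint $p=1$, that is, with the quantity
\[
C_{d,\varphi}:=\sup\Big\{\frac{\var(\M_\varphi f)}{\var(f)}\ :\ f\in\BV(\R^d),\ \var(f)>0\Big\}.
\]

The endpoint problem goes back to Haj\l asz and Onninen \cite{HO}. In dimension one it was solved in \cite{Ta,AP} for the uncentered Hardy-Littlewood operator and by Kurka \cite{Ku} for $\M$, and Carneiro and Svaiter \cite{CS} proved that $C_{1,\varphi}=1$ for the Gauss and Poisson kernels. In higher dimensions these two kernels were treated on radial functions by Carneiro and Gonz\'alez-Riquelme \cite{CGR}, and Weigt \cite{We} treated uncentered cubes. Recently, a preprint of OpenAI \cite{OA} established the endpoint bound for $\M$ in the plane. Long \cite{Lo} extended it to all dimensions, to convex bodies with $C^{1,\theta}$ boundary, and to further classes of kernels. These higher dimensional results do not address the optimal growth in $d$.

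The question of this growth was raised by Carneiro and Weigt \cite{CW}. They conjectured that $\sup_\varphi C_{d,\varphi}<\infty$, and proposed the finiteness of each $C_{d,\varphi}$ as an intermediate question. For radial decreasing functions and radial characteristic functions they proved the variation bound with constant $O(\sqrt d\log d)$ for all kernels. They also showed that $\M\chi_{B_1}$ attains this order, in contrast with the dimension-free theory for $p>1$.

In this paper we consider arbitrary functions of bounded variation. We show that the growth in $d$ depends strongly on the kernel, and that it can be absent altogether. Throughout, $d\ge2$.

\subsection{The Poisson kernel}

For $y>0$ let
\[
P_y(\x):=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}\,\frac{y}{(y^2+|\x|^2)^{(d+1)/2}}.
\]

\begin{theorem}\label{thmPoisson}
For every $f\in\BV(\R^d)$ we have
\[
\var\Big(\sup_{y>0}P_y*|f|\Big)\lesssim\log d\ \var(f).
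\]
The reverse inequality holds for $f=\chi_{B_1}$. Hence $C_{d,P_1}\sim\log d$.
\end{theorem}

\subsection{Dimension-free bounds}

Theorem \ref{thmPoisson} is a special case of our main result. For a Borel probability measure $\kappa$ on $(0,\infty)$ put
\[
Q_\kappa:=\sup_{a>0}\kappa([a,2a]).
\]

\begin{theorem}\label{thmMain}
Let $L\ge2$, let $\kappa$ be a probability measure on $[1,L]$, and let $\varphi=\int P_s\dd\kappa(s)$. Then
\begin{equation}\label{eqMain}
1+Q_\kappa\log d\ \lesssim\ \frac{\var(\M_\varphi\chi_{B_1})}{\var(\chi_{B_1})}\ \le\ C_{d,\varphi}\ \lesssim\ Q_\kappa\log(dL).
\end{equation}
\end{theorem}

If $L\le d^A$, the four quantities in \eqref{eqMain} are comparable, with constants depending only on $A$. The choice $\kappa=\delta_1$, $L=2$ gives Theorem \ref{thmPoisson}. The choice $\dd\kappa=\dd s/(s\log L)$, for which $Q_\kappa=\log2/\log L$, gives the following.

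\begin{corollary}\label{corFree}
For $L\ge2$ let $\varphi=\frac1{\log L}\int_1^LP_s\,\frac{\dd s}s$. Then
\[
C_{d,\varphi}\sim1+\frac{\log d}{\log L}.
\]
In particular, for $L=d$ we have $\var(\M_\varphi f)\le C\var(f)$ for all $f\in\BV(\R^d)$, with a universal constant $C$.
\end{corollary}

The dimension-free kernel in Corollary \ref{corFree} spreads its mass over about $\log d$ dyadic scales. No kernel can do with fewer. To state this, define
\[
\Theta_\varphi(h):=\sup_{r>0}\int_{re^{-h}\le|\x|\le re^h}\varphi(\x)\dd\x .
\]

\begin{theorem}\label{thmBall}
For every kernel $\varphi$ we have
\begin{equation}\label{eqBall1}
\frac{\var(\M_\varphi\chi_{B_1})}{\var(\chi_{B_1})}\gtrsim1+\Theta_\varphi(1)\log d .
\end{equation}
If $d\ge32$, we also have
\begin{equation}\label{eqBall2}
\frac{\var(\M_\varphi\chi_{B_1})}{\var(\chi_{B_1})}\gtrsim\int_{2/\sqrt d}^{1/2}\frac{\Theta_\varphi(h)}{h^2}\dd h .
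\end{equation}
\end{theorem}

Thus the Poisson kernel has the slowest possible growth among kernels that keep a fixed proportion of their mass in one dyadic annulus.

\subsection{The Gauss kernel}

Let $G_y(\x):=(2\pi y^2)^{-d/2}e^{-|\x|^2/(2y^2)}$.

\begin{theorem}\label{thmGauss}
Let $L\ge2$, let $\kappa$ be a probability measure on $[1,L]$, and let $\varphi=\int G_s\dd\kappa(s)$. Then
\[
C_{d,\varphi}\lesssim\sqrt d\,Q_\kappa\log(dL).
\]
For the Gauss kernel itself, $\sqrt d\lesssim C_{d,G_1}\lesssim\sqrt d\log d$.
\end{theorem}

For $L\le d^A$ this gives the order $\sqrt d\log d$ found in \cite{CW}, uniformly in $\kappa$ and with no assumption on $f$. We do not close the logarithmic gap for the Gauss kernel. We also do not settle the conjecture of \cite{CW} for general kernels, or the problem of the sharp constant for $\M$ in dimension one.

\subsection{The method}

We restrict the maximal function $m$ to lines and count the components of its superlevel sets. Let $t(\x)$ be a scale at which the supremum is attained, and let $R$ be a large parameter. Components that meet the corresponding superlevel set of $f$ are controlled by $\var(f)$. Of the others, those that are shorter than $R\,t(\x)$ for one of their points $\x$ force cancellation in $\nabla f$ at a nearby scale. Their total cost is only logarithmic in $R$. The remaining components cost $R^{-1}\int(m-f)/t$. We bound this integral by a power of $dL$ times $\var(f)+\var(m)$, and absorb it by taking $R$ to be a larger power of $dL$. This is why crude estimates suffice for a sharp result.

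Some ingredients have precedents. Separating the oscillations of $m$ that reach $f$ from those that do not is the basis of the one-dimensional arguments in \cite{Ta,AP,Ku}. Charging oscillations to a telescoping sum over scales appears, in other forms, in \cite{Ku,OA,Lo}. Level sets are used systematically in \cite{We}. Our lower bounds use the test function of \cite{CW} and a cap estimate like theirs.

\subsection{Notation}

As in \cite{CW}, $\BV(\R^d)$ consists of the $f\in L^1_{\rm loc}(\R^d)$ whose distributional gradient is a finite measure, and $\var(f)$ is the total mass of that measure. The constants implicit in $\lesssim$ and $\sim$ are universal, unless a subscript says otherwise. We write $B_1$ for the unit ball, $\sigma_{d-1}$ for the area of $\partial B_1$, and $g_\pm=\max\{\pm g,0\}$. Integrals $\dd\e$ are taken with respect to the uniform probability measure on $\partial B_1$.

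\section{Proof of the upper bound in Theorem \ref{thmMain}}\label{secUpper}

\subsection{Setup}\label{secSetup}

Write $Q=Q_\kappa$. Since $[1,L]$ is covered by $\lceil\log_2L\rceil$ intervals $[a,2a]$, we have
\begin{equation}\label{eqQ}
Q\log L\gtrsim1 .
\end{equation}
We use the semigroup law $P_a*P_b=P_{a+b}$ and three inequalities that follow from the formula for $P_y$:
\begin{equation}\label{eqP}
P_b\le\frac ba\,P_a\quad(a\le b),\qquad|\nabla P_y|\le\frac{d+1}{2y}\,P_y,\qquad|\partial_yP_y|\le\frac dy\,P_y .
\end{equation}
For a real-valued $f\in C^\infty_{\rm c}(\R^d)$, of any sign, put
\[
u_y:=P_y*f,\qquad v_t:=\varphi_t*f=\int u_{ts}\dd\kappa(s),\qquad m:=\sup_{t>0}v_t .
\]
It suffices to prove that
\begin{equation}\label{eqGoal}
\var(m)\lesssim Q\log(dL)\var(f).
\end{equation}
Indeed, let $F\in\BV(\R^d)$. Then $\var(|F|)\le\var(F)$, and by the Sobolev inequality \cite[Section 3.4]{AFP} there is a constant $c$ with $|F|-c\in L^{d/(d-1)}$. Cutting off and mollifying, we find $f_n\in C^\infty_{\rm c}$ with $f_n\to|F|-c$ in $L^{d/(d-1)}$ and $\var(f_n)\to\var(|F|)$. The corresponding functions $m_n$ satisfy $|c+m_n-\M_\varphi F|\le\M(|F|-c-f_n)$, which tends to $0$ in $L^{d/(d-1)}$. The theorem then follows from \eqref{eqGoal} and the lower semicontinuity of the variation.

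Fix $f\in C^\infty_{\rm c}(\R^d)$. The function $m$ is Lipschitz. From the bounds $P_y(\z)\lesssim_d|\z|^{-d}$ and $|\nabla P_y(\z)|\lesssim_d|\z|^{-d-1}$, which are uniform in $y$, we see that $m$ vanishes at infinity and that
\begin{equation}\label{eqFinite}
\var(m)=\|\nabla m\|_1<\infty .
\end{equation}
Since $v_t\to f$ as $t\to0$ and $v_t\to0$ as $t\to\infty$, we have $m\ge f_+$. At each point of $\Omega:=\{m>f_+\}$ the supremum is attained. Let $t(\x)\in(0,\infty)$ be the largest maximizer, which is a Borel function on $\Omega$. For almost every $\x\in\Omega$,
\begin{equation}\label{eqOpt}
\partial_tv_t(\x)=0\quad\text{and}\quad\nabla m(\x)=\nabla v_t(\x)\qquad\text{at }t=t(\x).
\end{equation}

\subsection{Measuring cancellation}

For $0\le K\in L^1(\R^d)$ and an integrable function $g$, scalar or vector-valued, define
\[
D(K,g):=K*|g|-|K*g|\ge0 .
\]
For scalar $g$ this equals $2\min\{K*g_+,K*g_-\}$. In general,
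\[
D(K,g)(\x)=\min_{|\bm\xi|\le1}K*\big(|g|-\bm\xi\cdot g\big)(\x),\qquad\|D(K,g)\|_1=\|K\|_1\|g\|_1-\|K*g\|_1 .
\]
The first identity shows that $D(K,g)$ is pointwise increasing in $K$. The second shows that $\|D(K,g)\|_1$ does not decrease when $K$ is convolved with a probability measure.

\begin{lemma}\label{lemFlat}
Let $K=\int P_a(\cdot-\w)\dd\mu(a,\w)$, where $\mu$ is a finite positive measure on $\{0<a\le Y,\ |\w|\le Y/(d+1)\}$. Then
\[
\|D(K,g)\|_1\le4\|K\|_1\big(\|g\|_1-\|P_Y*g\|_1\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eqP} we have $P_{Y+a}(\cdot-\w)\le2P_Y(\cdot-\w)\le2\sqrt e\,P_Y$, so that $P_Y*K\le4\|K\|_1P_Y$. Hence $\|D(K,g)\|_1\le\|D(P_Y*K,g)\|_1\le4\|K\|_1\|D(P_Y,g)\|_1$.
\end{proof}

We group the scales into blocks $[t_k,t_{k+1}]$, where $t_k:=L^k$ and $k\in\Z$. For $t\in[t_k,t_{k+1}]$ and $0<\sigma\le t_k/2$ we have
\begin{equation}\label{eqKts}
\nabla v_t=K_{t,\sigma}*\nabla u_\sigma,\qquad K_{t,\sigma}:=\int P_{ts-\sigma}\dd\kappa(s).
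\end{equation}

\begin{lemma}\label{lemDom}
For all such $t$ and $\sigma$,
\[
K_{t,\sigma}\le K_k:=4Q\sum_{i=0}^{\lfloor2\log_2L\rfloor}P_{2^{i-1}t_k}.
\]
The mass $\Lambda:=\|K_k\|_1$ is independent of $k$ and satisfies $\Lambda\lesssim Q\log L$.
\end{lemma}

\begin{proof}
For $s\in[1,L]$ the number $ts$ lies in one of the intervals $[2^it_k,2^{i+1}t_k)$ with $0\le i\le2\log_2L$. Each interval receives $\kappa$-mass at most $Q$. On it we have $2^{i-1}t_k\le ts-\sigma\le2^{i+1}t_k$, so $P_{ts-\sigma}\le4P_{2^{i-1}t_k}$ by \eqref{eqP}.
\end{proof}

Finally, if $V:(0,\infty)\to[0,V_0]$ is non-increasing and $0<a<b$, then telescoping gives
\begin{equation}\label{eqTel}
\sum_{k\in\Z}\big(V(at_k)-V(bt_k)\big)\le\Big(1+\frac{\log(b/a)}{\log L}\Big)V_0 .
\end{equation}
We apply this to $y\mapsto\|\nabla u_y\|_1$ and to $y\mapsto\|\partial_\e u_y\|_1$, which are non-increasing by the semigroup law.

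\subsection{Counting components on lines}

\begin{proposition}\label{propLines}
For every $R\ge1$,
\[
\var(m)\lesssim\Big(1+\Lambda\,\frac{\log(dRL)}{\log L}\Big)\var(f)+\frac dR\int_\Omega\frac{m(\x)-f(\x)}{t(\x)}\dd\x .
\]
\end{proposition}

\begin{proof}
Fix a unit vector $\e$ and put
\[
m_k:=\max_{t\in[t_k,t_{k+1}]}v_t,\qquad g_k:=\partial_\e u_{t_k/2},\qquad\lambda_k:=Rt_{k+1}.
\]
Restrict all functions to a line parallel to $\e$, parametrized by arc length. By \eqref{eqKts} and Lemma \ref{lemDom}, $(v_t')_\pm\le K_k*(g_k)_\pm$ for all $t\in[t_k,t_{k+1}]$. Integrating over intervals and taking the maximum over $t$, we obtain
\begin{equation}\label{eqmk}
(m_k')_\pm\le K_k*(g_k)_\pm\qquad\text{almost everywhere on the line.}
\end{equation}

For almost every $\ell>0$, each of the Lipschitz functions $f$, $m$, $m_k$ has a non-zero derivative wherever it takes the value $\ell$. We consider only such levels. The components of $\{m>\ell\}$ are bounded open intervals. If $N(\ell)$ denotes their number, the area formula gives
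\[
\int|m'|=2\int_0^\infty N(\ell)\dd\ell .
\]
We sort the components $S$ into three types.

\emph{Type 1: $S$ meets $\{f>\ell\}$.} Since $f\le m$, such an $S$ contains a component of $\{f>\ell\}$. The contribution of these components to $\int N(\ell)\dd\ell$ is therefore at most $\frac12\int|f'|$.

Every other component satisfies $f_+\le\ell<m$ on $S$, and so lies in $\Omega$.

\emph{Type 2: $S$ is not of type 1, and $|S|\le R\,t(x)$ for some $x\in S$.} Assign $S=(\alpha,\beta)$ to an index $k$ with $t(x)\in[t_k,t_{k+1}]$. Then
\[
|S|\le\lambda_k,\qquad m_k(x)>\ell,\qquad m_k(\alpha)\le\ell,\qquad m_k(\beta)\le\ell .
\]
Thus $m_k$ crosses the level $\ell$ upwards in $[\alpha,x)$ and downwards in $(x,\beta]$. Distinct components give distinct crossings.

Let $N^+_k(\ell,\tau)$ and $N^-_k(\ell,\tau)$ be the numbers of upward and downward crossings of $\ell$ by $m_k$ in $J_\tau:=[\tau-\lambda_k,\tau+\lambda_k]$. The set of $\tau$ for which $\overline S\subset J_\tau$ has measure at least $\lambda_k$. Hence the number of components assigned to $k$ is at most
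\[
\frac1{\lambda_k}\int_\R\min\big\{N_k^+(\ell,\tau),N_k^-(\ell,\tau)\big\}\dd\tau .
\]
By the area formula and \eqref{eqmk},
\[
\int N_k^\pm(\ell,\tau)\dd\ell\le\int_{J_\tau}K_k*(g_k)_\pm=2\lambda_k\,\big(\nu_k*K_k*(g_k)_\pm\big)(\tau),
\]
where $\nu_k$ is the uniform probability measure on the segment $[-\lambda_k,\lambda_k]\e$. So the components assigned to $k$ contribute at most the integral of $D(\nu_k*K_k,g_k)$ along the line.

\emph{Type 3: $S$ is not of type 1, and $|S|>R\,t(x)$ for all $x\in S$.} Here $1=\int_S\dd x/|S|\le\int_S\dd x/(R\,t(x))$. The number of these components is therefore at most
\[
\frac1R\int_{\{f_+\le\ell<m\}}\frac{\dd x}{t(x)} .
\]
They contribute at most $R^{-1}$ times the integral of $\chi_\Omega\,(m-f)/t$ along the line.

Integrating over all lines parallel to $\e$, we arrive at
\begin{equation}\label{eqDir}
\|\partial_\e m\|_1\le\|\partial_\e f\|_1+2\sum_{k\in\Z}\|D(\nu_k*K_k,g_k)\|_1+\frac2R\int_\Omega\frac{m-f}t .
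\end{equation}
Lemma \ref{lemFlat} applies to $\nu_k*K_k$ with $Y=(d+1)Rt_{k+2}$. With $V(y)=\|\partial_\e u_y\|_1$ it gives
\[
\|D(\nu_k*K_k,g_k)\|_1\le4\Lambda\Big(V(t_k/2)-V\big(2(d+1)RL^2t_k\big)\Big).
\]
By \eqref{eqTel}, the sum in \eqref{eqDir} is $\lesssim\Lambda\frac{\log(dRL)}{\log L}\|\partial_\e f\|_1$. Now average \eqref{eqDir} over $\e$. We have $\int|\e\cdot\bm\xi|\dd\e=\gamma_d|\bm\xi|$ with $\gamma_d\ge\int e_1^2\dd\e=1/d$, and dividing by $\gamma_d$ finishes the proof.
\end{proof}

\subsection{The distance between $m$ and $f$}

It remains to bound the integral in Proposition \ref{propLines}. The first lemma lets us replace the single value $f(\x)$ by an average.

\begin{lemma}\label{lemHoles}
There is a function $H\ge0$ with $\|H\|_1\le\var(f)$ such that, for every radial probability density $W$ with finite first moment, every $\x\in\R^d$ and every $a\in\R$,
\[
a-f(\x)\le2\int|f(\x+\z)-a|\,W(\z)\dd\z+2H(\x)\int|\z|\,W(\z)\dd\z .
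\]
\end{lemma}

\begin{proof}
For a unit vector $\e$ and $\ell>f(\x)$, let $I(\x,\e,\ell)$ be the component of $\{\tau\in\R:f(\x+\tau\e)<\ell\}$ that contains $0$. With the convention $1/\infty=0$, set
\[
H_\e(\x):=\int_{f(\x)}^\infty\frac{\dd\ell}{|I(\x,\e,\ell)|},\qquad H:=\int H_\e\dd\e .
\]
The integral of $H_\e$ along a line parallel to $\e$ equals the integral over $\ell$ of the number of bounded components of $\{f<\ell\}$ on that line. This number is at most the number of solutions of $f=\ell$ on the line. By the area formula, $\|H_\e\|_1\le\|\partial_\e f\|_1$, and so $\|H\|_1\le\var(f)$.

If $f(\x)<\ell<\min_\pm f(\x\pm r\e)$, then $|I(\x,\e,\ell)|\le2r$. Hence $\min_\pm f(\x\pm r\e)-f(\x)\le2rH_\e(\x)$, which implies
\[
a-f(\x)\le|f(\x+r\e)-a|+|f(\x-r\e)-a|+2rH_\e(\x).
\]
Integrate this in $\z=r\e$ against $W$.
\end{proof}

The Poisson kernel has no finite first moment, but the first condition in \eqref{eqOpt} allows us to pass to a kernel that does. Let
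\[
W_y(\z):=P_y(\z)-y\,\partial_yP_y(\z)=\frac{(d+1)y^2}{y^2+|\z|^2}\,P_y(\z),\qquad w_y:=W_y*f=u_y-y\,\partial_yu_y .
\]
Then $W_y$ is a radial probability density, and
\begin{equation}\label{eqW}
W_y\le(d+1)P_y,\qquad|\z|\,W_y(\z)\le\frac{(d+1)y}2\,P_y(\z).
\end{equation}

\begin{lemma}\label{lemPoincare}
For all $y>0$ we have the pointwise bound
\[
w_y-f\le(d+1)\,y\,H+24(d+1)^2\int_0^{y/2}P_{y-\sigma}*|\nabla u_\sigma|\dd\sigma .
\]
\end{lemma}

\begin{proof}
Denote the last integral by $T$. By Lemma \ref{lemHoles} with $a=w_y(\x)$ and $W=W_y$, and by \eqref{eqW}, it suffices to prove the two estimates
\begin{equation}\label{eqTwo}
W_y*|f-w_y|\le6(d+1)^2\,T,\qquad\int|w_y(\cdot+\z)-w_y|\,W_y(\z)\dd\z\le6(d+1)^2\,T .
\end{equation}

Since $u$ is harmonic in the upper half-space, $\partial_yw_y=-y\,\partial_y^2u_y=y\,\Delta u_y$. Moreover $w_y\to f$ as $y\to0$. Writing $\Delta u_{2\sigma}=\sum_i\partial_iP_\sigma*\partial_iu_\sigma$ and using \eqref{eqP}, we get
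\[
|f-w_y|\le\int_0^ys\,|\Delta u_s|\dd s\le2(d+1)\int_0^{y/2}P_\sigma*|\nabla u_\sigma|\dd\sigma .
\]
For $\sigma\le y/2$ we have $W_y*P_\sigma\le(d+1)P_{y+\sigma}\le3(d+1)P_{y-\sigma}$. This proves the first estimate in \eqref{eqTwo}.

Next, for $\sigma\le y/2$, the identity $u_y=P_{y-\sigma}*u_\sigma$ and \eqref{eqP} give
\[
|\nabla w_y|\le(2d+1)\,P_{y-\sigma}*|\nabla u_\sigma| .
\]
By the fundamental theorem of calculus and \eqref{eqW},
\begin{align*}
\int|w_y(\cdot+\z)-w_y|\,W_y(\z)\dd\z&\le\frac{(d+1)y}2\int_0^1P_{ry}*|\nabla w_y|\dd r\\
&\le3(d+1)^2\,y\,P_{y-\sigma}*|\nabla u_\sigma| ,
\end{align*}
where we used $P_{ry+y-\sigma}\le3P_{y-\sigma}$. Averaging over $\sigma\in(0,y/2)$ gives the second estimate.
\end{proof}

\begin{proposition}\label{propGap}
We have
\[
\int_\Omega\frac{m(\x)-f(\x)}{t(\x)}\dd\x\lesssim d^2L^2\big(\var(f)+\var(m)\big).
\]
\end{proposition}

\begin{proof}
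Let $\x\in\Omega$ satisfy \eqref{eqOpt}, and let $t=t(\x)\in[t_k,t_{k+1}]$. Since $t\,\partial_tv_t(\x)=0$,
\[
m(\x)=v_t(\x)-t\,\partial_tv_t(\x)=\int w_{ts}(\x)\dd\kappa(s).
\]
The function $\sigma\mapsto P_{y-\sigma}*|\nabla u_\sigma|(\x)$ is non-increasing on $(0,y)$, because $|\nabla u_{\sigma+\varepsilon}|\le P_\varepsilon*|\nabla u_\sigma|$. For $y\ge t_k$, its integral over $(0,y/2)$ is therefore at most $y/t_k$ times its integral over $(0,t_k/2)$. Apply Lemma \ref{lemPoincare} with $y=ts\le Lt$ and integrate against $\kappa$. This gives
\[
\frac{m(\x)-f(\x)}t\lesssim dL\,H(\x)+\frac{d^2L}{t_k}\int_0^{t_k/2}K_{t,\sigma}*|\nabla u_\sigma|(\x)\dd\sigma .
\]
By \eqref{eqKts}, \eqref{eqOpt} and Lemma \ref{lemDom},
\begin{equation}\label{eqCoherent}
K_{t,\sigma}*|\nabla u_\sigma|(\x)=|\nabla v_t(\x)|+D(K_{t,\sigma},\nabla u_\sigma)(\x)\le|\nabla m(\x)|+D(K_k,\nabla u_\sigma)(\x).
\end{equation}
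Substituting $\sigma=\tau t_k$, we conclude that almost everywhere in $\Omega$
\[
\frac{m-f}t\lesssim d^2L\Big(H+|\nabla m|+\sum_{k\in\Z}\int_0^{1/2}D(K_k,\nabla u_{\tau t_k})\dd\tau\Big).
\]
Let $V(y)=\|\nabla u_y\|_1$. By Lemma \ref{lemFlat} with $Y=t_{k+2}$, and by \eqref{eqTel}, the sum has integral at most
\[
4\Lambda\int_0^{1/2}\sum_{k\in\Z}\big(V(\tau t_k)-V(2L^2t_k)\big)\dd\tau\le4\Lambda\var(f)\int_0^{1/2}\Big(1+\frac{\log(2L^2/\tau)}{\log L}\Big)\dd\tau\lesssim\Lambda\var(f).
\]
Since $\Lambda\lesssim L$ and $\|H\|_1\le\var(f)$, the proposition follows.
\end{proof}

\subsection{Conclusion of the proof}\label{secConclusion}

By Propositions \ref{propLines} and \ref{propGap}, the bound $\Lambda\lesssim Q\log L$ and \eqref{eqQ}, there is a universal constant $A\ge1$ such that, for all $R\ge1$,
\[
\var(m)\le A\,Q\log(dRL)\var(f)+\frac{A\,d^3L^2}R\big(\var(f)+\var(m)\big).
\]
Take $R=2Ad^3L^2$. Then $\log(dRL)\lesssim\log(dL)$, and by \eqref{eqFinite} the term with $\var(m)$ can be absorbed into the left-hand side. This proves \eqref{eqGoal}.\qed

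\section{The maximal function of the unit ball}

\subsection{Proof of Theorem \ref{thmBall}}

The function $\M_\varphi\chi_{B_1}$ is radial decreasing, equals $1$ on $B_1$, and vanishes at infinity. Let $\widetilde m(\rho)$ be its value on $\{|\x|=\rho\}$. Its superlevel sets are balls and $\var(\chi_{B_1})=\sigma_{d-1}$, so the coarea formula gives
\begin{equation}\label{eqCoarea}
\frac{\var(\M_\varphi\chi_{B_1})}{\var(\chi_{B_1})}=(d-1)\int_0^\infty\widetilde m(\rho)\,\rho^{d-2}\dd\rho\ge1 .
\end{equation}
This proves \eqref{eqBall1} for $d<32$. From now on let $d\ge32$.

For $h\in[2/\sqrt d,1/2]$ put
\[
b:=\frac1{h\sqrt d}\in\Big[\frac2{\sqrt d},\frac12\Big],\qquad\rho:=\sqrt{1+b^2}.
\]
Let $|\x|=\rho$ and $r=be^\eta$ with $|\eta|\le h$. The point $\x-r\e$ lies in $B_1$ exactly when $\e\cdot\x/\rho>a$, where
\[
a=\frac{b^2+r^2}{2\rho r}=\frac b\rho\cosh\eta .
\]
We have
\[
\frac3d\le a^2\le4b^2,\qquad1-a^2=\frac{1-b^2\sinh^2\eta}{\rho^2}\ge\frac{1-2/d}{\rho^2}.
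\]
The proportion of such directions $\e$ is
\begin{align*}
\frac{\sigma_{d-2}}{\sigma_{d-1}}\int_a^1(1-s^2)^{\frac{d-3}2}\dd s&\gtrsim\frac{\sqrt d}a\int_a^{\min\{2a,1\}}s\,(1-s^2)^{\frac{d-3}2}\dd s\\
&\gtrsim\frac{(1-a^2)^{\frac{d-1}2}-(1-4a^2)_+^{\frac{d-1}2}}{a\sqrt d}\ \gtrsim\ h\,\rho^{1-d}.
\end{align*}
In the last step we used $(1-4a^2)_+\le(1-a^2)e^{-3a^2}$ and $a^2\ge3/d$.

Choose $t$ so that $\varphi_t$ has mass at least $\Theta_\varphi(h)/2$ on $\{be^{-h}\le|\z|\le be^h\}$. Integrating in polar coordinates, we obtain
\[
\widetilde m(\rho)\ge\varphi_t*\chi_{B_1}(\x)\gtrsim h\,\Theta_\varphi(h)\,\rho^{1-d}.
\]
Since $\rho\sim1$ and $|\dd\rho/\dd h|\sim1/(dh^3)$, inserting this in \eqref{eqCoarea} gives \eqref{eqBall2}.

Finally, an annulus in the definition of $\Theta_\varphi(1)$ is covered by $\lceil1/h\rceil$ annuli in the definition of $\Theta_\varphi(h)$. So $\Theta_\varphi(h)\gtrsim h\,\Theta_\varphi(1)$ for $h\le1$, and \eqref{eqBall1} follows from \eqref{eqBall2} and \eqref{eqCoarea}.\qed

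\subsection{The lower bounds in Theorems \ref{thmMain} and \ref{thmGauss}}

Let $\bm Z$ be a standard Gaussian vector in $\R^d$ and let $Z_0$ be an independent standard Gaussian variable. Then $\bm Z/|Z_0|$ has density $P_1$. Hence there is a universal $A$ such that $P_1$ has mass at least $1/2$ on $\{\sqrt d/A\le|\x|\le A\sqrt d\}$. It follows that $\varphi=\int P_s\dd\kappa(s)$ has mass at least $\kappa([a,2a])/2$ on $\{a\sqrt d/A\le|\x|\le2aA\sqrt d\}$ for every $a>0$. Therefore $\Theta_\varphi(1)\gtrsim Q_\kappa$, and \eqref{eqBall1} completes the proof of Theorem \ref{thmMain}.

For the Gauss kernel, $|\bm Z|^2$ has mean $d$ and variance $2d$. For $d\ge32$, Chebyshev's inequality gives $\Theta_{G_1}(h)\gtrsim1$ when $h\ge2/\sqrt d$. By \eqref{eqBall2} and \eqref{eqCoarea}, $C_{d,G_1}\gtrsim\sqrt d$ for all $d\ge2$.

\section{Proof of the upper bound in Theorem \ref{thmGauss}}

We follow Section \ref{secUpper} with $u_y:=G_y*f$ and
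\[
K_{t,\sigma}:=\int G_{\sqrt{t^2s^2-\sigma^2}}\dd\kappa(s).
\]
The reduction in Section \ref{secSetup}, the identities \eqref{eqOpt} and \eqref{eqKts}, the monotonicity of $\|\nabla u_y\|_1$ and $\|\partial_\e u_y\|_1$, and Lemma \ref{lemHoles} are unchanged. We need replacements for Lemmas \ref{lemFlat}, \ref{lemDom} and \ref{lemPoincare}.

\subsection{Kernel estimates}

Let $a\le Y/\sqrt d$ and $|\w|\le Y/\sqrt d$, and put $b^2=Y^2+a^2$ and $Z^2=(1+2/d)Y^2$. Maximizing a quadratic exponent gives
\[
\sup_{\z}\frac{G_b(\z-\w)}{G_Z(\z)}=\Big(\frac Zb\Big)^d\exp\Big(\frac{|\w|^2}{2(Z^2-b^2)}\Big)\le e^{3/2}.
\]
So if $K$ is a positive mixture of the functions $G_a(\cdot-\w)$ with such $a$ and $\w$, then $G_Y*K\le e^{3/2}\|K\|_1G_Z$. As in Lemma \ref{lemFlat}, and since $Z\le2Y$,
\begin{equation}\label{eqFlatG}
\|D(K,g)\|_1\lesssim\|K\|_1\big(\|g\|_1-\|G_{2Y}*g\|_1\big).
\end{equation}

Next we claim that
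\begin{equation}\label{eqHarnackG}
G_a\lesssim\sqrt d\int_{a/2}^{2a}G_b\,\frac{\dd b}b .
\end{equation}
Fix $\z$, and let $\psi(\eta)=\log G_{ae^\eta}(\z)$ and $\zeta=|\z|^2/a^2$. Then $\psi'(\eta)=\zeta e^{-2\eta}-d$. If $\zeta\ge4d$, then $\psi$ increases on $[0,\log2]$. Otherwise $|\psi''|\le32d$ on $[-\log2,\log2]$, so $\psi(\eta)\ge\psi(0)-16d\eta^2$ on one of the two halves of this interval. In both cases \eqref{eqHarnackG} follows.

Splitting the range of $ts$ dyadically as in Lemma \ref{lemDom}, and applying \eqref{eqHarnackG}, we find for $t\in[t_k,t_{k+1}]$ and $\sigma\le t_k/2$ that
\[
K_{t,\sigma}\le K_k:=C\sqrt d\,Q\int_{t_k/4}^{4t_{k+2}}G_b\,\frac{\dd b}b,\qquad\Lambda:=\|K_k\|_1\lesssim\sqrt d\,Q\log L,
\]
with $C$ universal. The proof of Proposition \ref{propLines} now applies, using \eqref{eqFlatG} with $Y=4(d+1)Rt_{k+2}$. So that proposition holds with this value of $\Lambda$.

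\subsection{Conclusion of the proof}

Let $\x\in\Omega$ satisfy \eqref{eqOpt}, let $t=t(\x)\in[t_k,t_{k+1}]$, and let $y=ts$ with $s\in[1,L]$. Put $\sigma_0=y$ and $\sigma_j=2^{-j}t_k$ for $j\ge1$. Let $\bm X$ be a standard Brownian motion started at $\x$. Then
\[
M_j:=u_{\sigma_j}\big(\bm X_{y^2-\sigma_j^2}\big),\qquad j\ge0,
\]
is a bounded martingale with $M_0=u_y(\x)$ and limit $f(\bm X_{y^2})$. We apply the Gaussian Poincar\'e inequality $\mathbb E|g(\bm Z)-\mathbb Eg(\bm Z)|\le\sqrt{\pi/2}\ \mathbb E|\nabla g(\bm Z)|$, see \cite{Pi}, conditionally to each increment. Since $\sigma_{j-1}\le2^{1-j}y$, this gives
\[
\int|f(\x+\z)-u_y(\x)|\,G_y(\z)\dd\z\le\sum_{j\ge1}\mathbb E|M_j-M_{j-1}|\lesssim y\sum_{j\ge1}2^{-j}\,G_{\sqrt{y^2-\sigma_j^2}}*|\nabla u_{\sigma_j}|(\x).
\]
Apply Lemma \ref{lemHoles} with $W=G_y$ and $a=u_y(\x)$, integrate against $\kappa$, and use \eqref{eqCoherent}. We obtain, almost everywhere in $\Omega$,
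\[
\frac{m-f}t\lesssim L\Big(\sqrt d\,H+|\nabla m|+\sum_{j\ge1}2^{-j}\sum_{k\in\Z}D(K_k,\nabla u_{2^{-j}t_k})\Big).
\]
By \eqref{eqFlatG} with $Y=4\sqrt d\,t_{k+2}$, and by \eqref{eqTel}, the inner sum has integral
\[
\lesssim\Lambda\,\frac{j+\log(dL)}{\log L}\,\var(f)\lesssim\sqrt d\,\big(j+\log(dL)\big)\var(f).
\]
Hence Proposition \ref{propGap} holds here as well. Choosing $R$ as in Section \ref{secConclusion}, we conclude that $\var(m)\lesssim\sqrt d\,Q\log(dL)\var(f)$. The Gauss kernel is the case $\kappa=\delta_1$, $L=2$.\qed

\end{document}
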